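\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ana}{\boldsymbol{\Sigma}^1_1}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\diam}{diam}

\title{The complexity of recognizing compact $\CAT(0)$, uniquely geodesic, and injective spaces up to homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Bing and Moise, a continuum has a geodesic metric exactly when it is locally connected. We show that no criterion of this kind exists for uniquely geodesic metrics, for $\CAT(0)$ metrics, or for injective metrics. In each case the compact spaces admitting such a metric form a $\ana$-complete set, so that no topological characterization can be Borel or even coanalytic. The same holds for metrics of curvature bounded above. All of the lower bounds are witnessed by continua of dimension four.
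\end{abstract}

\section{Introduction}

An old problem of metric geometry is to read off from the topology of a space which kinds of metric it can carry. The model result is the solution by Bing \cite{Bing49} and Moise \cite{Moise} of Menger's convexification problem: a continuum admits a geodesic metric if and only if it is locally connected. Here and below, a space \emph{admits} a metric of some kind if it is homeomorphic to a metric space of that kind. One would like similar theorems for better behaved metrics. For metrics with unique geodesics, classically called \emph{strongly convex}, the subject goes back to Bing \cite{Bing52,Bing53}, and for injective metrics to Isbell \cite{Isbell}. In Alexandrov geometry the question arises for $\CAT(0)$ metrics and for metrics of curvature bounded above.

There are good answers for manifolds and polyhedra. Rolfsen \cite{Rolfsen} proved that a compact $3$-manifold with a strongly convex metric is a ball. For finite $2$-complexes, collapsibility is equivalent to admitting a strongly convex metric (White \cite{White}) and to admitting an injective metric (Isbell \cite{Isbell}; see also \cite{Gorelov}). In every dimension, collapsible polyhedra admit injective metrics \cite{MaiTang} and $\CAT(0)$ metrics \cite{AF}, and there are converses for polyhedral $\CAT(0)$ metrics \cite{AB,AF2}. Every finite polyhedron admits a metric of curvature bounded above \cite{Berestovskii}.

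We treat the problem for general compact metrizable spaces. To say what a solution would be, regard these spaces as points of the hyperspace $\cK(Q)$ of the Hilbert cube. Local connectedness is a Borel condition on $\cK(Q)$. So is any condition built from Borel tests by quantifying over countably many objects, such as rational numbers, finite complexes, or finite covers by basic open sets. For example, the compact absolute retracts in $\mathbb{R}^n$ form a Borel set \cite{DR}. On the other hand, the bare assertion that a suitable metric exists is analytic, or $\ana$. We prove that its quantifier over metrics cannot be removed.

\begin{theorem}\label{thm:main}
Each of the following subsets of $\cK(Q)$ is $\ana$-complete:
\begin{enumerate}
\item the compacta admitting a $\CAT(0)$ metric;
\item the compacta admitting a uniquely geodesic metric;
\item the compacta admitting an injective metric.
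\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cba}
The set of compacta admitting a metric of curvature bounded above is $\ana$-complete.
\end{theorem}

To our knowledge, none of these four sets was previously known to be non-Borel. All of the lower bounds come from one construction. It is stated in terms of Isbell's \emph{free contractibility}, which each of the three conditions in Theorem \ref{thm:main} implies; see Section \ref{sec:free}.

\begin{theorem}\label{thm:reduction}
There is a continuous map $S\mapsto X_S$ from the non-empty binary trees to the $4$-dimensional subcontinua of $Q$ with the following properties.
\begin{enumerate}
\item If $S$ has a branch with infinitely many $1$s, then $X_S$ admits a $\CAT(0)$ metric and an injective metric.
\item Otherwise, $X_S$ is not freely contractible.
\end{enumerate}
\end{theorem}

Every class of spaces lying between these two alternatives is therefore $\ana$-hard. This includes the compacta admitting a Busemann convex metric, and the freely contractible compacta themselves. Some restriction on the dimension is needed: in dimension one, all three classes in Theorem \ref{thm:main} consist of the dendrites, which form a Borel set \cite{CDM}. We leave dimensions two and three open.

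The closest precedent for our method is the NP-hardness of collapsibility for finite complexes, due to Malgouyres and Franc\'es \cite{MF} and Tancer \cite{Tancer}. As they do, we assemble a space from pieces which can be collapsed only through designated faces. We use a torus to make two choices incompatible, as Matou\v{s}ek, Tancer, and Wagner \cite{MTW} did for embeddings. Two further difficulties arise here. The obstruction has to apply to arbitrary metrics, which need have no relation to a cell structure. Also, an infinite sequence of collapses has to produce a metric whose completion is a space specified in advance.

\section{Background}

\subsection{Hyperspaces and reductions}

For a Polish space $U$, we write $\cK(U)$ for the Polish space of its non-empty compact subsets with the Hausdorff metric. A subset of a Polish space is \emph{$\ana$-hard} if every analytic subset of Baire space is a continuous preimage of it, and \emph{$\ana$-complete} if it is also analytic. A $\ana$-hard set is not coanalytic. We will reduce from
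\[ \cA=\{S\subseteq 2^{<\omega} : S \text{ is a tree having a branch with infinitely many $1$s}\},\]
which is $\ana$-complete in the space of non-empty trees \cite[27.3]{Kechris}.

\subsection{Metrics and free contractions}\label{sec:free}

We follow \cite{BH} for $\CAT(\kappa)$ spaces. A space has \emph{curvature bounded above} if each point has a neighbourhood which is $\CAT(\kappa)$ for some $\kappa$. A metric space is \emph{injective}, or hyperconvex, if every family of closed balls $\overline{B}(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ has a common point.

\begin{definition}[Isbell \cite{Isbell}]
A \emph{free contraction} of $X$ is a homotopy $(h_s)_{s\in[0,1]}$ from the identity of $X$ to a constant map such that $h_r\circ h_s=h_{\max(r,s)}$ for all $r,s$.
\end{definition}

A compact uniquely geodesic space, and in particular a compact $\CAT(0)$ space, is freely contractible. Indeed, fix a point $x_0$ and let $h_s(x)$ be the point of the geodesic from $x_0$ to $x$ at distance $\min(d(x_0,x),(1-s)\diam X)$ from $x_0$. This is continuous by the Arzel\`a--Ascoli theorem. Every compact injective space is also freely contractible. This was stated by Isbell, and a complete proof, valid for proper spaces, is due to Gorelov \cite{Gorelov}.

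Given a free contraction, write $y\le x$ if $y=h_s(x)$ for some $s$. Let $\down Z$ be the set of points lying below some point of $Z$.

\begin{definition}
Let $x\in Z\subseteq X$. We call $x$ \emph{stable in $Z$} (relative to $X$) if the map
\[ H_3(Z,Z\setminus\{x\};\mathbb{Z}/2)\longrightarrow H_3(X,X\setminus\{x\};\mathbb{Z}/2)\]
of singular homology groups is non-zero.
\end{definition}

A point which is stable in $Z$ is stable in every larger subset of $X$.

\begin{lemma}\label{lem:order}
Let $X$ be a compact metrizable space with a free contraction, and let $Z\subseteq X$ be non-empty.
\begin{enumerate}
\item The relation $\le$ is a closed partial order, and each $\down\{x\}$ is an arc or a point.
\item The set $\down Z$ is contractible. If $Z$ is compact, then so is $\down Z$, and every point of $Z$ lies below a maximal point of $Z$.
\item A maximal point of $Z$ is not stable in $Z$.
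\end{enumerate}
\end{lemma}
\begin{proof}
The order axioms follow from $h_0=\mathrm{id}$ and $h_rh_s=h_{\max(r,s)}$, and the relation is closed because $[0,1]$ is compact. If $h_r(x)=h_{r'}(x)$ and $r<s<r'$, then applying $h_s$ gives $h_s(x)=h_{r'}(x)$. So $\down\{x\}$ is a monotone image of $[0,1]$, which proves (1).

The homotopy restricts to a contraction of $\down Z$, which is a continuous image of $Z\times[0,1]$. When $Z$ is compact, every chain in $Z$ has an upper bound in $Z$ since the order is closed. Zorn's lemma now gives (2).

If $x$ is maximal in $Z$, then $\down(Z\setminus\{x\})$ omits $x$. Hence $H_2(Z\setminus\{x\})\to H_2(X\setminus\{x\})$ is zero. The boundary map $H_3(X,X\setminus\{x\})\to H_2(X\setminus\{x\})$ is injective because $X$ is contractible, and (3) follows by naturality.
\end{proof}

\subsection{Complexes and cubulations}

By a \emph{complex} we mean a regular cell complex whose closed cells are PL balls. We write $F^\circ$ for the interior of a cell or disk $F$. If a cell $F$ is a proper face of exactly one cell $B$, then deleting $B^\circ\cup F^\circ$ is an \emph{elementary collapse} of $B$ through $F$. We write $Z\searrow A$ if finitely many elementary collapses take $Z$ to $A$.

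A cellulated disk collapses to any vertex, to any $2$-cell in its interior, and to any arc of edges in its boundary. After one open $2$-cell is deleted, it collapses to its boundary. It follows that $Z\searrow A$ remains true if cells of dimension at most two are subdivided. For instance, to collapse a $3$-cell through a subdivided face, collapse it through one $2$-cell of that face and then collapse the rest of the face to its boundary.

A \emph{cubulation} of a finite complex $Y$ is a PL homeomorphism of $Y$ with a finite $\CAT(0)$ cube complex, with cubes of a common side length $2^{-k}$, under which every cell of $Y$ is a union of cubes. We subdivide the cubes dyadically whenever convenient. This changes neither the Euclidean length metric $d$ nor the length metric $d_\infty$ obtained from the maximum norm on each cube. Distances and convexity refer to $d$. We use the following known facts.
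\begin{enumerate}
\item[(F1)] The union of two complete $\CAT(0)$ spaces along a common closed convex subset is $\CAT(0)$, and both spaces are convex in it \cite[II.11.1]{BH}. The completion of a $\CAT(0)$ space is $\CAT(0)$ \cite[II.3.11]{BH}.
\item[(F2)] In a finite $\CAT(0)$ cube complex, cubes are convex. The nearest point projection to a convex subcomplex is a coordinate projection on each cube, so convex subcomplexes are isometrically embedded for $d_\infty$ as well as for $d$.
\item[(F3)] A finite $\CAT(0)$ cube complex is injective in the metric $d_\infty$ \cite{MaiTang,Miesch}.
\end{enumerate}

\section{\texorpdfstring{The $\ana$ upper bounds}{The analytic upper bounds}}

\begin{proposition}\label{prop:upper}
The four sets in Theorems \ref{thm:main} and \ref{thm:cba} are analytic.
\end{proposition}
\begin{proof}
Every compact metric space is isometric to a member of $\cK(C[0,1])$, and homeomorphism of compacta is an analytic relation. So it is enough to see that each metric condition is Borel in $\cK(C[0,1])$.

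Being geodesic, being $\CAT(0)$, and being injective are closed conditions; for the last, only finite families of balls need be considered. A compact geodesic space fails to be uniquely geodesic exactly when, for some $n$, some pair of points has two midpoints at distance at least $1/n$. For fixed $n$ this is closed. Finally, a compact space has curvature bounded above exactly when, for some $n$, all pairs at distance less than $1/n$ have midpoints and all quadruples of diameter less than $1/n$ satisfy the $\CAT(n)$ four-point condition. This too is closed for fixed $n$.
\end{proof}

\section{A warmup: cubulating a finite collapse}

Collapsible polyhedra are known to have cubulations \cite{MaiTang,vdV,AB}. We need a relative version, in which the old metric is preserved and the new part is thin.

\begin{lemma}\label{lem:extend}
Let $Y\cup Z$ be a finite complex, where $Y$ and $Z$ are subcomplexes and $Z\searrow Y\cap Z$. Given a cubulation of $Y$ and $\epsilon>0$, there is a cubulation of $Y\cup Z$ extending a subdivision of the given one, in which $Y$ is convex and every point of $Z$ is within $\epsilon$ of $Y\cap Z$.
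\end{lemma}
\begin{proof}
By undoing the elementary collapses one at a time and dividing $\epsilon$ among them, we may assume that $Z$ is a single cell $B$, attached to $Y$ along the PL ball $D=\partial B\setminus F^\circ$. Subdivide until the side length $\delta$ satisfies $\delta\dim B<\epsilon$. Go through the cubes $c\subseteq D$, of all dimensions, in order of increasing dimension. For each one put
\[ A_c=c\cup\bigcup_{c'\subsetneq c}N_{c'}, \qquad N_c=A_c\times[0,\delta],\]
and glue $N_c$ to the space built so far along $A_c=A_c\times\{0\}$.

We check by induction that $A_c$ is convex at the moment it is used. By (F1), the space then remains a $\CAT(0)$ cube complex in which $Y$ is convex. When a product $A\times[0,\delta]$ is glued along a convex set $A$, old convex sets stay convex. Moreover, if $K\supseteq A$ is convex then so is $K\cup(A\times[0,\delta])$, since a geodesic entering the product does so through $A$. Now start with $K=c$, and add each $N_{c'}$ with $c'\subsetneq c$ at the time it is attached. At that time $A_{c'}$ is contained in the current $K$. So $K$ stays convex, and its final value is $A_c$.

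Let $N=\bigcup_c N_c$. Every point of $N_c$ is within $(\dim c+1)\delta<\epsilon$ of $c$. There is a PL homeomorphism $D\times[0,1]\to N$ which is the identity on $D=D\times\{0\}$ and takes $c\times[0,1]$ onto $N_c$. Indeed, once it is defined over $\partial c$, it identifies the ball $(c\times\{0\})\cup(\partial c\times[0,1])$ with $A_c$. Then $N_c$ is a ball with $A_c$ as a face, and a PL homeomorphism between codimension one faces of two PL balls extends over the balls \cite[Chapter 3]{RS}. The same extension principle identifies $B$ with $N$ by a map fixing $D$. The face $F$ goes to the closure of $\partial N\setminus D$, which is a union of cubes.
\end{proof}

\section{\texorpdfstring{$\ana$-hardness}{Analytic hardness}}

In this section we prove Theorem \ref{thm:reduction}. Together with Section \ref{sec:free} and Proposition \ref{prop:upper}, it gives Theorem \ref{thm:main}.

\subsection{The main idea}

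We will glue together copies of one finite complex $G$ in the pattern of a finitely branching tree, and compactify by adding the ends. Each copy is attached to its parent along a square $t$, and has two squares $d_0$ and $d_1$ to which children are attached.

There are two ways to collapse $G$. In the \emph{active} way, one starts at $d_0$ or $d_1$, after the children there have been removed, and collapses $G$ all the way to $t$. In the \emph{passive} way, one starts inside $G$ and needs no help from the children. However, a residue $R$ is left on $t$, and it cannot be cleared until the parent has been opened. We plug the root so that it has to be active. An active copy needs an active child, so a contraction of the whole space produces infinite paths of active copies.

The square $d_0$ carries one child, while $d_1$ is cut into many small tiles, each carrying a child. If every path eventually uses only $d_0$, then there are only countably many ends. This is impossible for a freely contractible space, because the arcs descending from the ends have to fill a $3$-cell in the plug. If some path uses $d_1$ infinitely often, then the small tiles let us build a metric in which the copies of $G$ shrink to points.

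\subsection{The construction}

\subsubsection{Locks}

A lock is a three-dimensional relative of the dunce hat, with prescribed free faces. The data for a lock are a $2$-sphere $\Sigma$ cellulated by squares, some pairwise disjoint squares of $\Sigma$ called \emph{doors}, and a compact connected surface $M$, also made of squares, meeting $\Sigma$ in a vertex or in a circle of edges.

If $M\cap\Sigma$ is a circle, let $K=\Sigma\cup M$. If it is a vertex, let $K$ be $\Sigma\cup M$ together with a new triangle, glued along one edge of $\Sigma$ and one edge of $M$ at that vertex. Let $K_0$ be $K$ with the open doors removed. Then $K_0$ is a union of $2$-cells, any two of which are joined by a chain of $2$-cells with consecutive members sharing an edge.

Choose a cellulated disk $\Delta$, a boundary edge $e$, and a map $\Delta\to K_0$ which takes each cell homeomorphically onto a cell, takes $e$ into $\Sigma$, and takes $\Delta\setminus e$ onto $K_0$. To obtain these, start with a copy of one square of $\Sigma\cap K_0$ and an edge $e$ of it. Repeatedly glue on, along a boundary edge other than $e$, a copy of a $2$-cell of $K_0$ containing the image of that edge. The same cell may be used repeatedly, so we can first move away from $e$ and then visit every cell.

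Double $\Delta$ along $\partial\Delta\setminus e^\circ$. Slit $\Sigma$ along the image of $e$, and insert the double into the slit. The result is a cellulated sphere $\Sph^2$ with a map $f\colon\Sph^2\to K$ taking each cell homeomorphically onto a cell. Each point of an open door has exactly one preimage. The \emph{lock} is
\[ \Lambda=K\cup_f\mathbb{B}^3,\]
and its \emph{chamber} is the image of the interior of the ball $\mathbb{B}^3$. To make $\Lambda$ a complex, divide $\mathbb{B}^3$ into a collar, with cells $c\times[0,1]$ for the cells $c$ of $\Sph^2=\Sph^2\times\{0\}$, and one central $3$-cell.

\begin{lemma}\label{lem:lock}
Let $\Lambda$ be a lock.
\begin{enumerate}
\item For every door $F$ we have $\Lambda\searrow(\Sigma\setminus F^\circ)\cup M$.
\item Suppose that $\Lambda$ lies in a metrizable space $X$ in which its chamber is open. Then every point of $\Lambda$ outside the open doors is stable in $\Lambda$.
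\end{enumerate}
\end{lemma}
\begin{proof}
For (1), collapse $F\times[0,1]$ through $F$, and then the central cell through $F\times\{1\}$. Next collapse each remaining $c\times[0,1]$ through $c\times\{1\}$, in order of decreasing dimension. Finally collapse the added triangle, if there is one.

In (2), points of the chamber are clearly stable, so let $x\in K_0$. Choose $y\in\Delta\setminus e$ with $f(y)=x$. Let $\iota$ be the reflection of the doubled disk, so that $f\iota=f$. Take a small regular neighbourhood $N$ of $\{y,\iota y\}$ in $\mathbb{B}^3$ such that $N\cap\Sph^2$ is $\iota$-invariant and the frontier of $N$ misses the finite set $f^{-1}(x)$. Push $N$ forward to a $3$-chain modulo $2$ in $\Lambda$. The part of its boundary coming from $N\cap\Sph^2$ cancels in pairs, so the chain is a cycle relative to $\Lambda\setminus\{x\}$.

If its class vanished in $H_3(X,X\setminus\{x\})$, then, since chains have compact support, it would vanish in $H_3(X,X\setminus\{x'\})$ for all $x'$ near $x$. But it is a generator of that group at points $x'$ of the chamber arbitrarily close to $x$.
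\end{proof}

We refer to the collapse in (1) as \emph{opening the lock through $F$}. If $\Lambda$ meets the rest of a complex only in $\Sigma\cup M$, then it can be opened through $F$ as soon as no cell outside $\Lambda$ meets $F^\circ$.

\subsubsection{The building block}

Let $C=I^2\times I^2$ be the $4$-cube, where $I=[0,1]$, and let $o$ be its vertex at the origin. We name the following subcomplexes:
\[ T=\partial I^2\times\partial I^2,\quad a=I^2\times\{0\},\quad p=\{0\}\times I^2,\quad V_a=I^2\times\partial I^2,\quad V_p=\partial I^2\times I^2.\]
Thus $V_a$ and $V_p$ are solid tori with common boundary $T$ and with meridian disks $a$ and $p$. The circles $\partial a$ and $\partial p$ meet in $o$ and form a basis of $H_1(T;\mathbb{Z})$. Multiplying a collapse $I^2\searrow\{0\}$ in one factor by cells of the other factor, in order of decreasing dimension, gives
\begin{equation}\label{eq:cube}
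C\searrow V_a\cup p,\qquad C\searrow V_p\cup a,\qquad V_a\searrow a\cup\partial p,\qquad V_p\searrow p\cup\partial a.
\end{equation}

Attach three spheres to $C$, making no identifications other than those listed. The sphere $\Sigma_H$ is attached along the square $a$, and contains a further square $t$ disjoint from $a$. The sphere $\Sigma_P$ is attached along the square $p$. The sphere $\Sigma_L$ contains three disjoint squares $m,d_0,d_1$, and is attached by identifying a vertex of $m$ with $o$. Now build three locks from the following data.
\[
\begin{array}{c|c|c|c}
\text{lock} & \text{sphere} & \text{surface } M & \text{doors}\\ \hline
H & \Sigma_H & T & a,\ t\\
P & \Sigma_P & m & p\\
L & \Sigma_L & a & m,\ d_0,\ d_1
\end{array}
\]
Let $E$ be the disk $\Sigma_P\setminus p^\circ$. The building block and its \emph{residue} are
\[ G=C\cup H\cup P\cup L,\qquad R=H\cup V_a\cup E.\]

Suppose that $d_0$ and $d_1$ have been subdivided, possibly trivially, into squares, which we call \emph{tiles}. To \emph{cap} a tile is to attach a new copy of $R$ by identifying its square $t$ with the tile. For $i=0,1$, let $G^i$ be $G$ with every tile of $d_{1-i}$ capped. Let $G^*$ be $G$ with every tile of both $d_0$ and $d_1$ capped, and let $W\subseteq G^*$ be the union of $\Sigma_L\setminus m^\circ$ and all of the caps. Note that $W\cap R=\{o\}$.

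\begin{lemma}\label{lem:block}
We have the following collapses.
\begin{enumerate}
\item $R\searrow\Sigma_H\setminus t^\circ$.
\item (Active.) $G^i\searrow t$ for $i=0,1$.
\item (Passive.) $G^*\searrow R\cup W$, and $W\searrow o$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), open $H$ through $t$, and collapse $V_a$ to $a\cup\partial p$ by \eqref{eq:cube}. The disk $E$ now meets $\Sigma_H\setminus t^\circ$ only in $o$, and we collapse it to $o$.

Once $L$ has been opened, we may apply (1) to each cap. This replaces the capped tile by another disk with the same boundary. We call this \emph{clearing} the cap.

For (2), proceed in the following order.
\begin{itemize}
\item Open $L$ through $d_i$ and clear the caps. What remains of $\Sigma_L$, with the tiles replaced, is a disk. Collapse it to $m$.
\item Collapse $C$ to $V_p\cup a$. No cell outside $H$ now meets $a^\circ$, so we can open $H$ through $a$.
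\item Collapse $V_p$ to $p\cup\partial a$, and open $P$ through $p$.
\item We are left with the three disks $E$, $m$, and $\Sigma_H\setminus a^\circ$, joined at $o$. Collapse the first two to $o$ and the third to $t$.
\end{itemize}

For (3), collapse $C$ to $V_a\cup p$, open $P$ through $p$, and then open $L$ through $m$. This leaves $R\cup W$. Clearing the caps turns $W$ into a disk, which collapses to $o$.
\end{proof}

\subsubsection{The tree of blocks}

We first build one space $X$ which will contain every $X_S$. Its blocks are indexed by the \emph{nodes} of a finitely branching rooted tree. A node $\nu$ of depth $n$ has a \emph{type} in $2^n$ and a copy $G_\nu$ of $G$. We write $t_\nu$, $R_\nu$, $H_\nu$, and so on for the parts of this copy. The node $\nu$ has one child for each tile in $G_\nu$, and the block of a child $\mu$ is attached by identifying $t_\mu$ with that tile. If $\nu$ has type $\sigma$, then the children on $d_i$ have type $\sigma i$. The door $d_0$ is always a single tile. To the root block we attach one more copy $R_*$ of $R$, called the \emph{plug}, by identifying the two squares $t$.

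It remains to choose the tiling of $d_1$ in each block; this does not affect the residue of that block. We do so by recursion on the type. Along the way we define cubulated finite complexes $Y_\sigma$, with $t_\nu\subseteq Y_\sigma$ for every node $\nu$ of type $\sigma$.

Let $Y_\varnothing=R_*$. This collapses to a point by Lemma \ref{lem:block}(1), so it has a cubulation by Lemma \ref{lem:extend}. Given $Y_\sigma$ with $|\sigma|=n$, we will set
\[ Y_{\sigma i}=Y_\sigma\cup\bigcup_{\nu\text{ of type }\sigma}G^i_\nu\qquad(i=0,1),\]
where the caps of $G^i_\nu$ are the residues of the corresponding children of $\nu$. By Lemmas \ref{lem:block}(2) and \ref{lem:extend}, we can extend the cubulation so that
\begin{equation}\label{eq:active}
\text{$Y_\sigma$ is convex in $Y_{\sigma i}$, and each $G^i_\nu$ lies within $2^{-n}$ of $t_\nu$.}
\end{equation}
We carry this out first for $i=1$, which does not require the tilings of the doors $d_1$ to be known. We subdivide the cubes of $Y_{\sigma 1}$ until they have diameter at most $2^{-n-1}$. For each $\nu$ of type $\sigma$, we then declare the tiles of $d_1$ in $G_\nu$ to be the $2$-dimensional cubes contained in it. Every cell of the refined complex is still a union of cubes. With the tiles fixed, we carry out the case $i=0$.

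The union of the plug and all of the blocks is a connected, locally finite, $4$-dimensional complex. Let $X$ be its end compactification. The ends correspond to the infinite branches of the tree of nodes. Let $X_\nu$ consist of the blocks of $\nu$ and its descendants, together with the ends passing through $\nu$. This set is closed, and it is attached to the rest of $X$ only along $t_\nu$. The sets $X_\nu$ with $\nu$ on a given end form a neighbourhood base at that end. The space $X$ is compact and metrizable. It has dimension four by the countable sum theorem, since the ends form a compact zero-dimensional set. Fix an embedding $X\subseteq Q$. By K\"onig's lemma, the largest diameter of a set $X_\nu$ of depth $n$ tends to $0$ with $n$.

Now let $S$ be a non-empty binary tree. Call a node \emph{full} if its type is in $S$. Define
\[ \Gamma_S=R_*\cup\bigcup_{\nu\text{ full}}G^*_\nu,\]
where again the caps are the residues of the children. Let $X_S$ be the closure of $\Gamma_S$ in $X$. It is obtained from $\Gamma_S$ by adding the ends all of whose nodes are full, and it is a $4$-dimensional continuum. The chamber of every lock in $X_S$ is open in $X_S$.

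If $S$ and $S'$ contain the same strings of length less than $n$, then $X_S$ and $X_{S'}$ differ only inside sets $X_\nu$ of depth $n$ which meet both of them. So $S\mapsto X_S$ is continuous.

\subsection{Verification}

\subsubsection{\texorpdfstring{The case $S\in\cA$}{The case S in A}}

Fix a branch $b$ of $S$ with infinitely many $1$s. Call a node \emph{active} if its type is an initial segment of $b$, and \emph{passive} if it is full but not active. Let $Z_n$ be the union of the plug, the blocks of the full nodes of depth less than $n$, and the residues of their non-active children. Then $Y_{b\restriction n}\subseteq Z_n$ and $\Gamma_S=\bigcup_nZ_n$.

We cubulate these complexes so that each is convex in the next, starting from $Z_0=Y_\varnothing$. Suppose that $Z_n$ is cubulated, with $Y_{b\restriction n}$ as a convex subcomplex. We have $Z_n\cap Y_{b\restriction n+1}=Y_{b\restriction n}$. So after passing to a common side length, (F1) gives a cubulation of $Z_n\cup Y_{b\restriction n+1}$ in which both pieces are convex. For each passive node $\nu$ of depth $n$, the residue $R_\nu$ is already present, and we apply Lemmas \ref{lem:block}(3) and \ref{lem:extend} twice. First we add $W_\nu$, within $2^{-n}$ of the point $o_\nu$. Then we add the rest of $G^*_\nu$, within $2^{-n}$ of $R_\nu\cup W_\nu$. The result is a cubulation of $Z_{n+1}$.

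By (F2), we obtain metrics $d$ and $d_\infty$ on $\Gamma_S$ which restrict to the given ones on every $Z_n$. The metric $d$ is $\CAT(0)$. Since the cubes have dimension at most four, $d_\infty\le d\le2d_\infty$. So the two metrics have the same completion $\widehat{\Gamma}$ as a topological space.

\begin{lemma}\label{lem:shrink}
Along every end of $X_S$, the $d$-diameters of the sets $X_\nu\cap\Gamma_S$ tend to $0$.
\end{lemma}
\begin{proof}
Put $A_\nu=t_\nu$ if $\nu$ is active, and $A_\nu=R_\nu$ otherwise. Let $\nu$ be a full node of depth $n$. By \eqref{eq:active} and the construction of $Z_{n+1}$, the block $G_\nu$ and the sets $A_\mu$ for the children $\mu$ of $\nu$ all lie within $2^{1-n}$ of $A_\nu$. Summing over the later generations, $X_\nu\cap\Gamma_S$ lies within $2^{2-n}$ of $A_\nu$.

There are two situations in which $A_\nu$ is itself small. If $\nu$ is active and its type ends in $1$, then $\diam A_\nu\le2^{-n}$ by the choice of tiles. If the parent $\nu'$ of $\nu$ is passive, then $A_\nu\subseteq W_{\nu'}$, and so $\diam A_\nu\le2^{2-n}$. An end of $X_S$ either consists of active nodes, in which case the first situation occurs infinitely often by the choice of $b$, or eventually consists of passive nodes. Since the sets $X_\nu$ decrease along the end, the lemma follows.
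\end{proof}

\begin{lemma}
$X_S$ is homeomorphic to $\widehat{\Gamma}$.
\end{lemma}
\begin{proof}
Define $\varphi\colon X_S\to\widehat{\Gamma}$ to be the identity on $\Gamma_S$. Send an end to the unique point lying in the closure of $X_\nu\cap\Gamma_S$ for every $\nu$ on that end. By Lemma \ref{lem:shrink}, $\varphi$ is well defined and continuous at the ends. It is continuous on $\Gamma_S$ because each point there has a neighbourhood contained in some $Z_n$. Its image is compact and dense, so it is onto.

It remains to show that $\varphi(\xi)\neq\varphi(y)$ when $\xi$ is an end and $y\ne\xi$. Choose $\nu$ on $\xi$ with $y\notin X_\nu$, and let $\mu$ be the next node on $\xi$. Every path in $\Gamma_S$ from $X_\mu$ to the complement of $X_\nu$ meets both $t_\nu$ and the set $d_0\cup d_1$ of the block $G_\nu$. These are disjoint compact sets, and so are at a positive distance from each other. Any two points of $\Gamma_S$ are joined by a geodesic in some $Z_n$. Hence $X_\mu\cap\Gamma_S$ is at a positive distance from $\Gamma_S\setminus X_\nu$. The closures of these two sets contain $\varphi(\xi)$ and $\varphi(y)$ respectively.
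\end{proof}

By (F1), $(\widehat{\Gamma},d)$ is $\CAT(0)$. To see that $(\widehat{\Gamma},d_\infty)$ is injective, take closed balls $\overline{B}(x_i,r_i)$ with $d_\infty(x_i,x_j)\le r_i+r_j$. As $\widehat{\Gamma}$ is compact, we may assume that there are finitely many. Given $\epsilon>0$, move the centres by at most $\epsilon$ into a single $Z_n$, and increase the radii by $\epsilon$. By (F3) the new balls have a common point, and it is within $r_i+2\epsilon$ of each $x_i$. Letting $\epsilon\to0$ and using compactness, we get a common point of the original balls. This proves part (1) of Theorem \ref{thm:reduction}.

\subsubsection{\texorpdfstring{The case $S\notin\cA$}{The case S not in A}}

Suppose towards a contradiction that $X_S$ has a free contraction, and let $\le$ be the associated order. Stability will always be relative to $X_S$. By Lemmas \ref{lem:order}(3) and \ref{lem:lock}(2),
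\begin{equation}\label{eq:door}
\text{every maximal point of a lock in $X_S$ lies in one of its open doors.}
\end{equation}
The next lemma says that a block cannot be used both actively and passively.

\begin{lemma}\label{lem:exclusive}
Consider a copy $H\cup V_a\cup E$ of $R$ in $X_S$, either the plug or the residue of a node. Suppose that some $x\in a^\circ$ is maximal in $H$. Then this copy is the residue of a full node, and in the block of that node no point of $p^\circ$ is maximal in $H\cup P$.
\end{lemma}
\begin{proof}
Suppose not. We will construct two complex functions which show that $T$ is not null-homotopic in the contractible set $\down T$.

Choose an open square $U$ of $\Sigma_H$ other than the doors, and a point $q\in U$. View $H$ as a quotient of a round ball, and project radially from the unique preimage of $x$ onto the boundary sphere. This retracts $X_S\setminus\{x\}$ onto the complement of the chamber of $H$ in $X_S\setminus\{x\}$. In that complement $U$ is open. Follow the retraction by a map to $\CC\cup\{\infty\}$ which takes $U$ homeomorphically onto $\CC$, takes $q$ to $0$, and takes everything else to $\infty$. We obtain a continuous map
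\[ g_H\colon X_S\setminus\{x\}\to\CC\cup\{\infty\}.\]
Its zero set $J_H$ is a union of finitely many half-open segments, which start at $q$ and are otherwise disjoint and contained in the chamber.

The set $\Omega_H=\down(H\setminus\{x\})$ is contractible, and it omits $x$ by maximality. So on $\Omega_H$ we can lift $g_H$ through the Hopf map $\Sph^3\to\CC\cup\{\infty\}$, $(u,v)\mapsto u/v$. The first coordinate of the lift is a function $u_H\colon\Omega_H\to\CC$ with zero set $J_H\cap\Omega_H$. On the disk $\Sigma_H\setminus a^\circ$ it has exactly one zero, of local degree $\pm1$. Hence $u_H$ has winding number $\pm1$ on $\partial a$.

Next we make the same construction using an open square of $E$. There are two cases. If the copy is the residue of a full node, then by assumption some $y\in p^\circ$ is maximal in $H\cup P$. We project the chamber of $P$ from $y$ to define $g_P$ on $X_S\setminus\{y\}$, and we let $\Omega_P=\down((H\cup P)\setminus\{y\})$. Otherwise, the open square of $E$ is already open in $X_S$. Then no projection is needed to define $g_P$, and we let $\Omega_P=X_S$.

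In both cases $\Omega_P$ is a contractible subset of the domain of $g_P$, and it contains $\Omega_H\cup E$. Lifting gives $u_P\colon\Omega_P\to\CC$ with zero set $J_P\cap\Omega_P$, where $J_P=g_P^{-1}(0)$ is either a point or a star of half-open segments, and is disjoint from $H$. The function $u_P$ has winding number $\pm1$ on $\partial p=\partial E$. It has winding number $0$ on $\partial a$, because it has no zero on the disk $\Sigma_H\setminus a^\circ$. Therefore
\[ u=(u_H,u_P)\colon T\to(\CC\setminus\{0\})^2\]
induces an isomorphism on first homology. It thus carries the fundamental class of $T$ to $\pm[\Sph^1\times\Sph^1]$.

Let $\Omega=\down T$, a compact contractible subset of $\Omega_H$. The set $J_H\cap\Omega$ is a compact subset of a finite tree, and $u_P$ does not vanish on it. So $u_P$ has a continuous logarithm there. Extend this logarithm to $\lambda\colon\Omega\to\CC$ by Tietze's theorem, and replace $u_P$ by $e^{-\lambda}u_P$. This changes neither the zero set nor the winding numbers, and now $u_P=1$ wherever $u_H=0$. In the same way, arrange that $u_H=1$ wherever $u_P=0$. Then $u$ maps all of $\Omega$ into $\CC^2\setminus\ell$, where
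\[ \ell=\bigl(\{0\}\times(-\infty,0]\bigr)\cup\bigl((-\infty,0]\times\{0\}\bigr).\]
Since $\Omega$ is contractible, $\Sph^1\times\Sph^1$ must be null-homologous in $\CC^2\setminus\ell$. But $\ell$ is a properly embedded line which meets the solid torus $\{|z|\le1,\ |w|=1\}$ transversally in the single point $(0,-1)$. So $\ell$ has linking number $\pm1$ with $\Sph^1\times\Sph^1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:climb}
Let $H_*$ be the lock in the plug. Every point of $H_*$ lies below an end of $X_S$.
\end{lemma}
\begin{proof}
Fix $z\in H_*$. Say that $z$ \emph{reaches} a node $\nu$ if $R_\nu\subseteq X_S$ and there are a compact set $Z\subseteq X_S$ and a point $x\in t_\nu$ such that:
\begin{itemize}
\item $Z$ contains the lock on the other side of $t_\nu$, namely $H_*$ if $\nu$ is the root, and the lock $L$ of the parent otherwise;
\item $x\ge z$, and $x$ is maximal in $Z$.
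\end{itemize}
Take a maximal point of $H_*$ above $z$. By \eqref{eq:door} it lies in an open door, and by Lemma \ref{lem:exclusive} this door is not $a$. So $z$ reaches the root.

Suppose that $z$ reaches $\nu$, as witnessed by $Z$ and $x$. We show that $\nu$ is full and that $z$ reaches a child of $\nu$. We drop the subscript $\nu$ from the parts of its block.

The point $x$ is stable in $Z\cup H$. For $x\in\partial t$ this is Lemma \ref{lem:lock}(2). For $x\in t^\circ$, the chambers on the two sides of $t$ give a neighbourhood of $x$ in $X_S$ which is an open $3$-ball contained in $Z\cup H$. Choose $x'\ge x$ maximal in $Z\cup H$. Then $x'\ne x$ by Lemma \ref{lem:order}(3), and so $x'\notin Z$ by the maximality of $x$. Since $t\subseteq Z$, \eqref{eq:door} gives $x'\in a^\circ$. By Lemma \ref{lem:exclusive}, $\nu$ is full.

Choose $x''\ge x'$ maximal in $Z\cup H\cup L$. The points of $a$ are stable in $L$, so the same reasoning shows that $x''$ lies in an open door of $L$. Suppose that $x''\in m^\circ$. The points of $m$ are stable in $P$, so a point $y\ge x''$ which is maximal in $Z\cup H\cup L\cup P$ must lie in $p^\circ$. But then $x'$ is maximal in $H$ and $y$ is maximal in $H\cup P$, contrary to Lemma \ref{lem:exclusive}. Hence $x''$ lies in a tile of $d_0$ or $d_1$, and $z$ reaches the corresponding child.

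We obtain an infinite branch of full nodes $\nu_n$, and points $x_n\in t_{\nu_n}$ with $x_n\ge z$. These points converge to the end $\xi$ given by the branch. As the order is closed, $z\le\xi$.
\end{proof}

Since $S\notin\cA$, every branch of $S$ is eventually $0$. Each node has only one child on $d_0$, so $X_S$ has only countably many ends. By Lemmas \ref{lem:climb} and \ref{lem:order}(1), the chamber of $H_*$ is covered by countably many arcs. An arc is nowhere dense in an open $3$-ball, so this contradicts the Baire category theorem. Thus $X_S$ is not freely contractible, and the proofs of Theorems \ref{thm:reduction} and \ref{thm:main} are complete.

\section{Curvature bounded above}

To pass from a global condition to a local one, we repeat $X_S$ at arbitrarily small scales.

\begin{proof}[Proof of Theorem \ref{thm:cba}]
The upper bound is in Proposition \ref{prop:upper}. Fix a point $x_0$ of the plug. Let $X'$ be the union of countably many copies of $X$, joined at $x_0$ and with diameters tending to $0$, and embed $X'$ in $Q$. Let $X'_S\subseteq X'$ be the union of the corresponding copies of $X_S$. This is a $4$-dimensional continuum which depends continuously on $S$.

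If $S\in\cA$, take a $\CAT(0)$ metric on $X_S$ and use it, scaled by $2^{-n}$, on the $n$th copy. By (F1), the resulting metric on $X'_S$ is $\CAT(0)$.

Conversely, suppose that $X'_S$ has a metric of curvature bounded above. A sufficiently small ball about $x_0$ is uniquely geodesic, and it contains one of the copies of $X_S$. That copy is attached to the rest of the space at a single point, so an arc between two of its points cannot leave it. Thus $X_S$ admits a uniquely geodesic metric, and $S\in\cA$ by Theorem \ref{thm:reduction}.
\end{proof}

\end{document}
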